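\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theom}{Theorem}[section]
\newtheorem{lemm}[theom]{Lemma}
\newtheorem{coro}[theom]{Corollary}
\newtheorem{propo}[theom]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theom]{Remark}
\newtheorem{examp}[theom]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{{\Large\bf THE COEFFICIENT RINGS OF PRIMITIVE GROUP RINGS
OF LOCALLY FREE AND C$^*$-SIMPLE GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all rings $R$ for which the group ring $RG$ of a non-abelian
locally free group $G$ is primitive: they are the rings having a primitive
centralizing extension with at most $|G|$ generators. Thus $RG$ is primitive
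as soon as $RH$ is primitive for some group $H$ with $|H|\leq|G|$.
The same holds for every non-trivial C$^*$-simple group which is countable
or has a free subgroup of its own cardinality. As a consequence, we obtain
an internal description of the coefficient rings of primitive group rings.
We also show that the hypothesis on free subgroups cannot be removed, even
for $R=\CC[t]$ and for groups which are locally free products.
\end{abstract}

\section{INTRODUCTION}

Recall that a ring is called (right) primitive when some simple right module
over it is faithful. This paper determines the rings $R$ for which the group
ring $RG$ of a non-abelian locally free group $G$ is primitive, and does the
same for a much wider class of groups.

Formanek \cite{For} proved that $RG$ is primitive if $G$ is a non-trivial
free product other than $\ZZ_2*\ZZ_2$ and $R$ is a domain with $|R|\leq|G|$.
The coefficients were extended to strongly prime rings by Lawrence \cite{Law};
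see also Handelman and Lawrence \cite{HL}. Here a ring is (right)
\emph{strongly prime} if each of its non-zero ideals contains a finite set
with zero right annihilator. Nishinaka \cite[Theorem 1.1]{Ni11} treated a
non-abelian locally free group $G$ having a free subgroup of cardinality
$|G|$. He showed that $RG$ is primitive when $R$ is a field, and when $R$ is
a domain with $|R|\leq|G|$; in the second case he also allowed $R$ to be
strongly prime. He later proved that such a free subgroup always exists
\cite{Ni18}.

Subsequent work has enlarged the class of groups. Alexander and Nishinaka
\cite{AN} replaced local freeness by their Property $(*)$, which has been
verified for non-elementary torsion-free hyperbolic groups by Solie \cite{So},
for acylindrically hyperbolic groups without finite normal subgroups by Abbott
and Dahmani \cite{AD}, and for groups with a topologically free extremely
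proximal action by Flores \cite{Fl1}. Most recently, Flores \cite{Fl2}
obtained the same conclusions for groups with Ozawa's property PHP. The
theorems of \cite{AN} and \cite{Fl2} again assume a free subgroup of
cardinality $|G|$, and their coefficients are fields or domains with
$|R|\leq|G|$. As far as we know, a necessary and sufficient condition on $R$
has not been given even when $G$ is free.

A ring $S\supseteq R$ with the same identity is a \emph{centralizing
extension} of $R$ if it is generated by $R$ together with a set of elements
commuting with $R$. For an infinite cardinal $\kappa$, we call $R$
\emph{$\kappa$-admissible} if it has a primitive centralizing extension in
which this set has at most $\kappa$ elements. If $RG$ is primitive and $G$ is
infinite, then $R$ is plainly $|G|$-admissible. Our main theorem says that
there is no other obstruction. A group is \emph{C$^*$-simple} if its reduced
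C$^*$-algebra is simple.

\begin{theom}\label{Main}
Let $G$ be a non-abelian locally free group or, more generally, a non-trivial
C$^*$-simple group which is countable or has a free subgroup of cardinality
$|G|$. For any ring $R$, the following are equivalent:

$(1)$ $RG$ is primitive.

$(2)$ $RH$ is primitive for some group $H$ with $|H|\leq|G|$.

$(3)$ $R$ is $|G|$-admissible.

\noindent
If $|R|\leq|G|$, they are also equivalent to:

$(4)$ $R$ has a proper right ideal $T$ such that every non-zero ideal of $R$
contains a finite set $U$ with $\{r\in R\mid Ur\subseteq T\}\subseteq T$.
\end{theom}

Thus the answer depends on $G$ only through its cardinality. Condition $(4)$
with $T=0$ is strong primeness, while $(3)$ holds for every primitive ring, in
particular for every field. So both parts of \cite[Theorem 1.1]{Ni11} are
special cases. There are further admissible rings (Example \ref{Ex}), and for
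commutative rings and von Neumann regular rings the criterion becomes explicit
(Corollary \ref{Classes}). It also follows that $(4)$ characterizes the
coefficient rings of primitive group rings (Corollary \ref{Coeff}). The groups
allowed include all those of \cite{Fl2}, and some groups without non-abelian
free subgroups, such as the non-cyclic free Burnside groups of large odd
exponent (see \cite{BKKO}).

Theorem \ref{Main} comes from a statement in which the group may have a
non-trivial FC center. The \emph{prime subring} of a prime ring is the subring
generated by $1$; it is $\ZZ$ or $\FF_p$.

\begin{theom}\label{General}
Let $R$ be a prime ring with prime subring $\Lambda$, and let $G$ be a
non-amenable group which is countable or has a free subgroup of cardinality
$|G|$. Suppose that $\Lambda G$ is strongly prime, and let $Z$ be its center.
Then $RG$ is primitive if and only if its subring $RZ$ is $|G|$-admissible.
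\end{theom}

This applies, for instance, whenever $\Lambda G$ is a domain, and so it also
covers the ascending HNN extensions of \cite[Theorem 1.2]{Ni11} (see Corollary
\ref{Field}).

Let us describe the method. As in \cite{For}, we look for a finitely generated
module $M\ne0$ with $MI=M$ for all non-zero ideals $I$. As in
\cite{Ni11,AN,Fl2}, the inequality $M\neq0$ is proved by counting supports.
Those papers need the products of non-zero coefficients to be controlled
inside $R$, and this is where domains or strongly prime rings enter. We
instead take coefficients in a simple module $N$ over a centralizing extension
of $R$. The additional generators of that extension are operators on $N$ which
do not enlarge supports. We identify them with matrices over $\Lambda G$ which
enlarge supports very much, and we show that the resulting quotient is not
zero. Supports are measured on an orbit in the Furstenberg boundary of $G$.
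When there are no free subgroups, the matrices come from a construction of
Bartholdi \cite{Ba}.

Countable groups need no hypothesis on free subgroups in Theorem \ref{Main},
and locally free groups satisfy it automatically. One would therefore like to
remove it altogether. This is impossible:

\begin{theom}\label{Counter}
There is a C$^*$-simple group $G$ of cardinality $2^{\aleph_0}$ such that the
group ring $\CC[t]G$ is not primitive. Moreover, every finite subset of $G$
lies in a subgroup of the form $H*\ZZ$ with $H$ infinite.
\end{theom}

This group is a locally strict free product in the sense of \cite{AN}, and
$\CC[t]$ is a principal ideal domain of cardinality $|G|$. Hence the
hypothesis cannot be removed from the results of \cite{AN} on domains either.
We do not decide whether it can be removed when $R$ is a field.

\section{PRELIMINARIES}

Rings have an identity $1\neq0$, and modules are unital right modules. We
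write $\Delta(G)$ for the FC center of $G$. We first examine admissible rings.

Let $S$ be a primitive centralizing extension of $R$, let $N$ be a faithful
simple $S$-module, and let $0\ne v\in N$. Let $C$ be the subring generated by
the centralizing generators. For a non-zero ideal $J$ of $R$, the set $JS=CJ$
is a non-zero ideal of $S$. Hence $R$ is prime, and $vCJ=NJ=N$. In particular,
\begin{equation}\label{fix}
v=\sum_{j=1}^k vc_ju_j\quad\mbox{for some } c_j\in C,\ u_j\in J.
\end{equation}

\begin{propo}\label{Internal}
Let $\kappa$ be an infinite cardinal. A $\kappa$-admissible ring satisfies
condition $(4)$ of Theorem \ref{Main}. Conversely, a ring $R$ with
$|R|\leq\kappa$ which satisfies this condition is $\kappa$-admissible.
\end{propo}

\begin{proof}
With the notation above, put $T=\{r\in R\mid vCr=0\}$. This is a proper right
ideal. Given $J$, let $U=\{u_1,\dots,u_k\}$ be as in (\ref{fix}). If
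$Ur\subseteq T$ and $c\in C$, then $vcr=\sum_j vc_jc\,u_jr=0$. Thus $r\in T$.

Conversely, let $T$ be as in $(4)$. For each $0\neq a\in R$, let $\{u_{aj}\}_j$
be the finite subset of $RaR$ given by $(4)$. Let $P$ be the free $R$-ring on
non-commuting variables $x_{aj}$ which commute with $R$. We claim that the
elements $1-\sum_jx_{aj}u_{aj}$ generate a proper right ideal of $P$. Suppose
that
\[
\sum_a\Bigl(1-\sum_jx_{aj}u_{aj}\Bigr)f_a=1\qquad(f_a\in P),
\]
and write $f_a(w)$ for the coefficient in $f_a$ of a word $w$. The constant
terms of the $f_a$ add up to $1\notin T$, so some $f_a(w)$ is not in $T$.
Choose such a pair $(a,w)$ with $w$ as long as possible, and then $j$ with
$u_{aj}f_a(w)\notin T$. Comparing coefficients of $x_{aj}w$ gives
$u_{aj}f_a(w)=\sum_bf_b(x_{aj}w)\in T$, a contradiction.

Hence there is a simple $P$-module $N$ with an element $v\neq0$ such that
$v=\sum_jvx_{aj}u_{aj}$ for all $a\neq0$. No non-zero element of $R$
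annihilates $N$, and so $P/\mathrm{Ann}(N)$ is the required extension of $R$.
\end{proof}

\begin{lemm}\label{Special}
Let $\kappa$ be an infinite cardinal.

$(1)$ A commutative ring $R$ is $\kappa$-admissible if and only if it is a
domain whose field of fractions is generated as an $R$-algebra by at most
$\kappa$ elements.

$(2)$ A von Neumann regular ring is $\kappa$-admissible if and only if it is
primitive.
\end{lemm}

\begin{proof}
Both conditions are clearly sufficient. For their necessity, we use the
notation of (\ref{fix}).

$(1)$: The ring $R$ is central in $S$, so its non-zero elements act
bijectively on $N$. Thus $N$ is a non-zero vector space over the field of
fractions $K$ of $R$. The $R$-module $N=vCR$ has at most $\kappa$ generators,
and hence so has its quotient $K$.

$(2)$: We have $\sum_jRu_j=Re$ for an idempotent $e\in J$, and (\ref{fix})
gives $ve=v$. Thus $(vR)J=vR$ for every non-zero ideal $J$, and any simple
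quotient of $vR$ is faithful.
\end{proof}

We need the following standard facts; see \cite{Con} and
\cite[Section 4.2]{Pa}. A group ring $RG$ is prime if and only if $R$ is prime
and $G$ has no non-trivial finite normal subgroup, and then $\Delta(G)$ is
torsion-free abelian. Next, let $K$ be a field and let
$\theta:KG\to K\Delta(G)$ be the natural projection. If $a_1gb_1=a_2gb_2$ for
all $g\in G$, where $a_i,b_i\in KG$, then $\theta(a_1)b_1=\theta(a_2)b_2$.

Now let $R$ be a prime ring with prime subring $\Lambda$, and suppose that
$\Lambda G$ is prime. The center $Z$ of $\Lambda G$ is a domain, and the
finite class sums form a $\Lambda$-basis of it. The subrings $RZ$ and
$\Lambda G$ of $RG$ commute with each other, and
\[
RZ=R\otimes_\Lambda Z,\qquad RG=RZ\otimes_Z\Lambda G .
\]
Since $RG$ is prime, it is a torsion-free $Z$-module. The next lemma combines
a familiar argument on centrally closed algebras \cite{EMO} with the
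description of the center of the quotient ring of a group algebra
\cite{For74}. We give a direct proof.

\begin{lemm}\label{Ideal}
Every non-zero ideal $I$ of $RG$ contains an element $rw$ with $0\ne r\in RZ$
and $0\neq w\in\Lambda G$.
\end{lemm}

\begin{proof}
Among all non-zero elements of $I$, choose $a=\sum_{i=1}^kr_iw_i$, with
$r_i\in RZ$ and $w_i\in\Lambda G$, so that $k$ is minimal. The $r_i$ are
linearly independent over $Z$, since otherwise some $za$ with $0\ne z\in Z$
would have a shorter expression. The same is true of the $w_i$.

Suppose that $k>1$. For $g\in G$, the element
\[
w_1ga-agw_1=\sum_{i=2}^kr_i(w_1gw_i-w_igw_1)
\]
lies in $I$, and so it is zero. Extending scalars to the field of fractions of
$Z$, we obtain $w_1gw_2=w_2gw_1$ for all $g\in G$. Take $f$ in the support of
$w_1$, and put $d_i=\theta(f^{-1}w_i)$; then $d_1\ne0$. For $h,g\in G$ we have
$(f^{-1}w_1)^hgw_2=(f^{-1}w_2)^hgw_1$, and hence $d_1^hw_2=d_2^hw_1$.

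Let $z_1$ be the product of the finitely many distinct conjugates of $d_1$ in
the commutative domain $\Lambda\Delta(G)$. Then $0\neq z_1\in Z$. Put
$z_2=(z_1/d_1)d_2\in\Lambda\Delta(G)$. For every $h\in G$, multiplying the
last identity by $(z_1/d_1)^h$ gives $z_1w_2=z_2^hw_1$. As $\Lambda G$ is free
over the domain $\Lambda\Delta(G)$, it follows that $z_2^h=z_2$, that is,
$z_2\in Z$. This contradicts the independence of $w_1$ and $w_2$.
\end{proof}

Finally, every group $G$ acts on a compact Hausdorff space $X$, its
\emph{Furstenberg boundary}. We use only the following properties of $X$.

\begin{lemm}\label{Boundary}
{\rm (See \cite[Propositions 2.7, 2.8, Theorem 3.1 and Lemma 3.6]{BKKO})}

$(1)$ The stabilizer of each point of $X$ is amenable, and every amenable
normal subgroup of $G$ acts trivially on $X$. Thus $X$ has more than one point
if and only if $G$ is non-amenable.

$(2)$ For every non-empty open set $O\subseteq X$ and every $\varepsilon>0$,
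there is a finite set $S\subseteq G$ with the following property: if
$\Omega\subseteq X$ is finite, then
$|g\Omega\setminus O|\leq\varepsilon|\Omega|$ for some $g\in S$.

$(3)$ $G$ is C$^*$-simple if and only if it acts freely on $X$.
\end{lemm}

Part $(3)$ is due to Kalantar and Kennedy \cite{KK}. Part $(2)$ is stated in
\cite{BKKO} for all probability measures on $X$; we have applied it to the
uniform measure on $\Omega$.

\section{COMBINATORIAL INVESTIGATION}

In this section we prove the support estimates. Throughout, $G$ is a
non-amenable group and $\Lambda$ is $\ZZ$ or $\FF_p$. We assume that the
center $Z$ of $\Lambda G$ is a domain, and denote its field of fractions by
$L$.

Fix $x\in X$ and let $Y=Gx$. For $y\in Y$, let $\Lambda[y]$ be the
$\Lambda$-span of the coset $\{g\in G\mid gx=y\}$. Then
$g\Lambda[y]=\Lambda[gy]$. The group $\Delta(G)$ is amenable and normal, so it
acts trivially on $X$. Since $Z\subseteq\Lambda\Delta(G)$, each $\Lambda[y]$
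is a $Z$-module. For an $L$-vector space $V$, put
\[
E(V)=V\otimes_Z\Lambda G=\bigoplus_{y\in Y}V\otimes_Z\Lambda[y].
\]
For $\xi\in E(V)$, let $\xi_y$ be its component at $y$, and put
\[
\supp\xi=\{y\in Y\mid\xi_y\neq0\},\qquad \|\xi\|=|\supp\xi| .
\]
The same notation applies to columns, since $E(V)^n=E(V^n)$. The ring
$\Lambda G$ acts on $E(V)$ from the left by $a(v\otimes b)=v\otimes ab$, and
so matrices over $\Lambda G$ act on columns. Note that
$\supp g\xi=g\supp\xi$ for $g\in G$, and that
$\|\xi+\eta\|\leq\|\xi\|+\|\eta\|$.

\begin{propo}\label{Family}
Suppose that $G$ is countable or has a free subgroup of cardinality $|G|$.
Then there are an integer $n\geq1$ and a family $(W_i)$ of $|G|$ matrices in
$M_n(\Lambda G)$ such that
\begin{equation}\label{expand}
\Bigl\|\sum_iW_i\xi_i\Bigr\|\geq3\sum_i\|\xi_i\|
\end{equation}
for every $V$ and all $\xi_i\in E(V)^n$, almost all of which are zero.
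\end{propo}

\begin{proof}
Suppose first that $G$ is uncountable. The argument is a variant of
\cite[Lemma 3.5]{AN} for actions with cyclic stabilizers. Let $F\leq G$ be
free on elements $z_{ij}$, where $i$ ranges over a set of cardinality $|G|$
and $1\leq j\leq5$. Take $n=1$ and $W_i=\sum_jz_{ij}$.

Consider the Schreier graph of $F$ on $Y$, which has an edge from $y$ to
$z_{ij}y$ for each triple $(y,i,j)$. The stabilizers in $F$ are amenable,
hence cyclic. So each component of the graph has cyclic fundamental group, and
a finite subgraph has no more edges than vertices.

Put $t=\sum_i\|\xi_i\|$, and consider the $5t$ edges $(y,i,j)$ with
$y\in\supp\xi_i$. They have at most $t$ initial vertices, and therefore at
least $4t$ terminal vertices. It follows that at least $2\cdot4t-5t=3t$
vertices are the terminus of exactly one of these edges. At such a vertex, the
component of $\sum_iW_i\xi_i$ is a single non-zero term $z_{ij}(\xi_i)_y$.
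This proves (\ref{expand}).

Now suppose that $G$ is countable. We prove a quantitative form of Bartholdi's
construction \cite{Ba}, restricting scalars as in Kielak's appendix to that
paper. Apply Lemma \ref{Boundary} $(2)$, with $\varepsilon=1/4$, to two
disjoint non-empty open sets. The union $S_0$ of the two resulting sets
satisfies $|S_0\Omega|\geq\frac32|\Omega|$ for every finite
$\Omega\subseteq Y$. Put $S=S_0^r$, $m=|S|$ and $h=\sum_{j=1}^m1/j$. Since
$h\leq1+r\log|S_0|$, we may fix $r$ so large that
\begin{equation}\label{growth}
|S\Omega|\geq(2h+6)|\Omega|\quad\mbox{for every finite }\Omega\subseteq Y.
\end{equation}

Let $\Gamma$ be the set of pairs $\gamma=(\sigma,B_\gamma)$, where $\sigma$ is
a permutation of $S$ and $B_\gamma\subseteq S$ is an orbit of $\sigma$. A
random permutation of $S$ has $h$ orbits on average, so $q=|\Gamma|=m!\,h$.
Let $\emptyset\ne A\subseteq S$. An orbit of $\sigma$ meeting $A$ in exactly
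one point corresponds to a fixed point of the first-return permutation of
$\sigma$ on $A$. This permutation is uniformly distributed, so it has one
fixed point on average. Thus
\begin{equation}\label{cycles}
|\{\gamma\in\Gamma\mid |B_\gamma\cap A|=1\}|=m!
\end{equation}
(compare \cite[Lemma 2.1]{Ba}).

Let $\Lambda'=\ZZ$ if $\Lambda=\ZZ$, and let $\Lambda'$ be a finite extension
of $\FF_p$ with at least $mq$ elements if $\Lambda=\FF_p$. Let $d$ be the rank
of $\Lambda'$ over $\Lambda$, and choose distinct elements
$t_{\gamma s}\in\Lambda'$ for $\gamma\in\Gamma$ and $s\in S$. Put
$V'=V\otimes_\Lambda\Lambda'\cong V^d$. The non-zero elements of $\Lambda'$
act bijectively on $V'$. For $\eta=(\eta^{(1)},\dots,\eta^{(2q)})\in
E(V')^{2q}$, define $W\eta\in E(V')^\Gamma$ by
\[
(W\eta)^{(\gamma)}=\sum_{s\in B_\gamma}s\,\ell_{\gamma s}(\eta),\qquad
\ell_{\gamma s}(\eta)=\sum_{k=1}^{2q}t_{\gamma s}^{k-1}\eta^{(k)}.
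\]
In terms of a basis of $\Lambda'$, the map $W$ is given by a $dq\times2dq$
matrix over $\Lambda G$ which does not depend on $V$.

Let $\Omega=\supp\eta$. By the Vandermonde determinant, for each $y\in\Omega$
there are fewer than $2q$ pairs $(\gamma,s)$ with $\ell_{\gamma s}(\eta_y)=0$.
On the other hand, let $y'\in S\Omega\setminus\supp W\eta$, and put
$A=\{s\in S\mid s^{-1}y'\in\Omega\}$. If $B_\gamma\cap A=\{s\}$ and
$y=s^{-1}y'$, then the component of $(W\eta)^{(\gamma)}$ at $y'$ is
$s\,\ell_{\gamma s}(\eta_y)$, and so $\ell_{\gamma s}(\eta_y)=0$. By
(\ref{cycles}), each such $y'$ yields $m!$ triples $(y,\gamma,s)$ with
$y\in\Omega$, $sy=y'$ and $\ell_{\gamma s}(\eta_y)=0$. Hence
\[
m!\,|S\Omega\setminus\supp W\eta|\leq2q|\Omega|=2h\,m!\,|\Omega|,
\]
and (\ref{growth}) gives $\|W\eta\|\geq6\|\eta\|$.

Put $n=dq$, and split $W$ into two square blocks $P$ and $Q$. Then
\[
\|P\xi+Q\xi'\|\geq6\max(\|\xi\|,\|\xi'\|)\geq3\|\xi\|+3\|\xi'\|
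\qquad(\xi,\xi'\in E(V)^n).
\]
Take $W_i=Q^iP$ for $i\geq0$. Since
$\sum_{i\geq0}W_i\xi_i=P\xi_0+Q\sum_{i\geq0}W_i\xi_{i+1}$, inequality
(\ref{expand}) follows by induction on the largest $i$ with $\xi_i\ne0$.
\end{proof}

The next lemma turns injectivity into a uniform lower bound. The idea of
moving most of a support into one small set goes back to Powers \cite{Po}.

\begin{lemm}\label{Lower}
Let $U\subseteq\Lambda G$ be a finite set such that $Ub\neq0$ whenever
$y\in Y$ and $0\ne b\in\Lambda[y]$. Then there is a finite set $S\subseteq G$
such that
\[
\sum_{u\in U}\sum_{g\in S}\|ug\xi\|\geq\tfrac12\|\xi\|
\]
for every $V$ and every $\xi\in E(V)$.
\end{lemm}

\begin{proof}
The $Z$-linear map $b\mapsto(ub)_{u\in U}$ is injective on $\Lambda[y]$. Since
$V$ is flat over $Z$, no non-zero element of $V\otimes_Z\Lambda[y]$ is
annihilated by all of $U$.

Let $F$ be the finite set of group elements occurring in members of $U$, and
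put $D=F^{-1}F$. There is a non-empty open set $O\subseteq X$ such that each
$f\in D$ either fixes $O$ pointwise or satisfies $fO\cap O=\emptyset$. Indeed,
start with $O=X$ and take the elements $f$ in turn; if $f$ moves a point of
$O$, replace $O$ by a sufficiently small neighbourhood of that point. Let $S$
be given by Lemma \ref{Boundary} $(2)$ for $O$ and $\varepsilon=1/(2|D|)$.

Given $\xi$, choose $g\in S$ so that $\eta=g\xi$ and $\Omega=\supp\eta$
satisfy $|\Omega\setminus O|\leq\varepsilon|\Omega|$. The set
$\Omega'=\Omega\setminus D(\Omega\setminus O)$ has at least $|\Omega|/2$
elements, and it lies in $O$ because $1\in D$.

Let $y\in\Omega'$ and $y'\in\Omega$ be distinct. Then $Fy\cap Fy'=\emptyset$.
For otherwise $y'=fy$ with $f\in D$. As $f$ moves the point $y$ of $O$, we get
$y'\notin O$, and so $y=f^{-1}y'\in D(\Omega\setminus O)$, a contradiction.

For each $y\in\Omega'$, choose $u\in U$ with $u\eta_y\neq0$. This element is
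supported in $Fy$, and it coincides with $u\eta$ on $Fy$. Thus $\supp u\eta$
meets $Fy$. The sets $Fy$ $(y\in\Omega')$ are disjoint, and therefore
$\sum_{u\in U}\|u\eta\|\geq|\Omega'|$.
\end{proof}

\begin{coro}\label{Matrix}
Suppose that $\Lambda G$ is strongly prime, and let $n$ and $(W_i)$ be as in
Proposition \ref{Family}. For each non-zero ideal $\mathfrak a$ of $\Lambda G$,
there is $B\in M_n(\mathfrak a)$ such that $\|B\xi\|\geq\|\xi\|$ for every $V$
and every $\xi\in E(V)^n$.
\end{coro}

\begin{proof}
Apply Lemma \ref{Lower} to a finite set $U\subseteq\mathfrak a$ with zero
right annihilator, and list the products $ug$, for $(u,g)\in U\times S$, as
$u_1,\dots,u_k$. Choose distinct indices $i_1,\dots,i_k$ and put
$B=\sum_jW_{i_j}u_j$. By (\ref{expand}) and Lemma \ref{Lower} for the space
$V^n$, we have $\|B\xi\|\geq3\sum_j\|u_j\xi\|\geq\|\xi\|$.
\end{proof}

\section{PROOF OF THEOREMS}

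\begin{proof}[Proof of Theorem \ref{General}]
The elements of $G$ commute with $RZ$ and generate $RG$ over it. This proves
the necessity.

Conversely, let $S$ be a primitive extension of $RZ$ generated by elements
$c_\alpha$ $(\alpha\in A)$ commuting with $RZ$, where $|A|\leq|G|$. Let $N$ be
a faithful simple $S$-module, and fix $0\neq v\in N$. The ring $\Lambda G$ is
prime, so $Z$ is a domain and Section 3 applies. Since $Z$ is central in $S$,
its non-zero elements act bijectively on $N$. Thus $N$ is an $L$-vector space.

Let $n$ be as in Proposition \ref{Family}, and put
\[
E=E(N)^n=N\otimes_Z(\Lambda G)^n .
\]
This is a right module over $RG=RZ\otimes_Z\Lambda G$, with $RZ$ acting on $N$
and $\Lambda G$ acting by right multiplication. Each matrix in
$M_n(\Lambda G)$ acts from the left as an $RG$-endomorphism of $E$. Each
$c_\alpha$, acting on $N$, also gives an $RG$-endomorphism
$\xi\mapsto\xi c_\alpha$ of $E$, and $\|\xi c_\alpha\|\leq\|\xi\|$.

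Since $|A|\leq|G|=|\Lambda G|$, we can select from the family of Proposition
\ref{Family} matrices $W_\alpha$ $(\alpha\in A)$ and $W_w$
$(0\ne w\in\Lambda G)$, all with different indices. Let $\mathfrak a_w$ be the
ideal of $\Lambda G$ generated by $w$, and let $B_w\in M_n(\mathfrak a_w)$ be
given by Corollary \ref{Matrix}. Let $E_0$ be the $RG$-submodule of $E$
consisting of all finite sums
\begin{equation}\label{relations}
\zeta=\sum_\alpha(W_\alpha\xi_\alpha-\xi_\alpha c_\alpha)
+\sum_w(W_wB_w\xi_w-\xi_w)\qquad(\xi_\alpha,\xi_w\in E),
\end{equation}
and put $M=E/E_0$. We establish three properties of $M$. Let $e_1,\dots,e_n$
be the standard basis of $(\Lambda G)^n$.

\medskip
(i) \emph{$M\neq0$.} In (\ref{relations}), put
$t=\sum_\alpha\|\xi_\alpha\|+\sum_w\|\xi_w\|$. By (\ref{expand}) and the choice
of $B_w$,
\[
\|\zeta\|\geq3\sum_\alpha\|\xi_\alpha\|+3\sum_w\|B_w\xi_w\|-t\geq2t .
\]
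If $t=0$, then $\zeta=0$. Hence no element $\zeta$ of $E_0$ has $\|\zeta\|=1$.
Since $\|v\otimes e_1\|=1$, we have $E_0\ne E$.

\medskip
(ii) \emph{$M$ is finitely generated.} Let
$E_1=E_0+\sum_k(v\otimes e_k)RG$, and let
\[
N_1=\{m\in N\mid m\otimes e\in E_1\mbox{ for all }e\in(\Lambda G)^n\}.
\]
This is an $RZ$-submodule of $N$ containing $v$. It is invariant under each
$c_\alpha$, because $mc_\alpha\otimes e\equiv m\otimes W_\alpha e$ modulo
$E_0$. Thus $N_1=N$, and so $E_1=E$.

\medskip
(iii) \emph{$MI=M$ for every non-zero ideal $I$ of $RG$.} By Lemma
\ref{Ideal}, $I$ contains $J\mathfrak a_w$ for some non-zero ideal $J$ of $RZ$
and some $w\neq0$. As $NJ$ is a non-zero $S$-submodule of $N$, we have $NJ=N$,
and hence $MJ=M$. Moreover, every $\xi\in E$ is congruent modulo $E_0$ to
$W_wB_w\xi$. The matrix $W_wB_w$ has entries in the two-sided ideal
$\mathfrak a_w$, so $W_wB_w\xi\in E\mathfrak a_w$. Therefore
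$M\mathfrak a_w=M$, and $MI\supseteq MJ\mathfrak a_w=M$.

\medskip
By (i) and (ii), $M$ has a simple quotient. By (iii), no non-zero ideal
annihilates this quotient. Thus $RG$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Non-abelian free groups are C$^*$-simple \cite{Po}, and a directed union of
C$^*$-simple groups is C$^*$-simple, since a direct limit of simple
C$^*$-algebras is simple. Hence a non-abelian locally free group is
C$^*$-simple. It has a free subgroup of its own cardinality by \cite{Ni18}. So
it suffices to treat the general case.

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume $(3)$.
Then $R$ is prime; let $\Lambda$ be its prime subring. By Lemma
\ref{Boundary}, $G$ acts freely on $X$. It follows that $G$ is non-amenable
and that $\Delta(G)=1$. Thus $Z=\Lambda$, and each $\Lambda[y]$ is spanned by
a single group element. Consequently, Lemma \ref{Lower} applies to $U=\{u\}$
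for any $0\neq u\in\Lambda G$. Taking $V=L$ there, we see that $uS$ has zero
right annihilator. Hence $\Lambda G$ is strongly prime, and $(1)$ follows from
Theorem \ref{General}, because $RZ=R$.

When $|R|\leq|G|$, the equivalence of $(3)$ and $(4)$ is Proposition
\ref{Internal}.
\end{proof}

Combining Theorem \ref{Main} with Lemma \ref{Special}, we obtain:

\begin{coro}\label{Classes}
Let $G$ be as in Theorem \ref{Main}.

$(1)$ If $R$ is a primitive ring of any cardinality, or a strongly prime ring
with $|R|\leq|G|$, then $RG$ is primitive.

$(2)$ If $R$ is commutative, then $RG$ is primitive if and only if $R$ is a
domain whose field of fractions is generated as an $R$-algebra by at most
$|G|$ elements.

$(3)$ If $R$ is von Neumann regular, then $RG$ is primitive if and only if $R$
is primitive.
\end{coro}

\begin{coro}\label{Coeff}
A ring $R$ is the coefficient ring of some primitive group ring if and only if
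it satisfies condition $(4)$ of Theorem \ref{Main}.
\end{coro}

\begin{proof}
The necessity follows from Proposition \ref{Internal}. For the sufficiency,
apply Theorem \ref{Main} to a free group of rank $\max(|R|,\aleph_0)$.
\end{proof}

\begin{examp}\label{Ex}
Let $M_\infty(\ZZ)$ be the ring of countably infinite integer matrices with
finitely many non-zero entries, and let $R=\ZZ\cdot1+M_\infty(\ZZ)$. This ring
is not strongly prime, since every finite subset of the ideal $M_\infty(\ZZ)$
is annihilated by some matrix unit $e_{jj}$. It is not primitive either: if
$N$ is a simple module, then $Ne_{11}$ is zero or a simple module over
$e_{11}Re_{11}\cong\ZZ$, and so $Npe_{11}=0$ for some prime $p$. However,
$\QQ\cdot1+M_\infty(\QQ)$ is a primitive centralizing extension of $R$ with
countably many generators. Hence $RG$ is primitive for every group $G$ of
Theorem \ref{Main}.
\end{examp}

For fields, Theorem \ref{General} takes the following form.

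\begin{coro}\label{Field}
Let $K$ be a field with prime subring $\Lambda$, and let $G$ satisfy the
hypotheses of Theorem \ref{General}. Then $KG$ is primitive if and only if
$|K|\leq|G|$ or $\Delta(G)=1$.
\end{coro}

\begin{proof}
We apply Lemma \ref{Special} $(1)$ to the commutative domain $KZ$. If
$\Delta(G)=1$, then $KZ=K$. If $|K|\leq|G|$, then the field of fractions of
$KZ$ has at most $|G|$ elements. In both cases $KZ$ is $|G|$-admissible.

Suppose that $|K|>|G|$ and $\Delta(G)\neq1$. Since $\Delta(G)$ is torsion-free
abelian, the class sum $z$ of a non-trivial element of $\Delta(G)$ is
transcendental over $K$. The elements $(z-\lambda)^{-1}$ $(\lambda\in K)$ are
then linearly independent over $K$. But a $KZ$-algebra with at most $|G|$
generators has dimension at most $|G|$ over $K$. So $KZ$ is not
$|G|$-admissible.
\end{proof}

\begin{rema}
In Theorem \ref{General}, it is not enough to assume that $\Lambda G$ is
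prime. Let $P$ be the restricted wreath product of a group of order $p$ by the
Pr\"ufer $p$-group, and let $G$ be the direct product of $P$ with a free group
of rank two. Then $\Delta(G)=1$. Since $P$ is a locally finite $p$-group, its
augmentation ideal generates a non-zero nil ideal of $\FF_pG$. Thus $\FF_pG$
is prime but not primitive.
\end{rema}

It remains to construct the group of Theorem \ref{Counter}. We use Amitsur's
device of counting the elements $(t-\lambda)^{-1}$, after reducing modulo a
maximal ideal of a large commutative subalgebra.

\begin{proof}[Proof of Theorem \ref{Counter}]
Let $B=\prod_{i\geq1}\ZZ_2$ be the full direct product. For $n\geq1$, let $B$
act on the set $\Omega_n=\ZZ_2^{\,n}$ by translation through the first $n$
coordinates. Let $F$ be the free group on the disjoint union of the sets
$\Omega_n$, and put
\[
G=F\rtimes B .
\]
Then $|G|=2^{\aleph_0}$. Let $F_n$ be the subgroup generated by
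$\Omega_1\cup\dots\cup\Omega_n$.

Any finite subset of $G$ lies in $H=F_n\rtimes B_0$ for some $n$ and some
finite subgroup $B_0$ of $B$. For large $m>n$, the group $B_0$ acts freely on
$\Omega_m$. If $\omega\in\Omega_m$, then $\langle H,\omega\rangle$ is the
semidirect product by $B_0$ of the free group on
$\Omega_1\cup\dots\cup\Omega_n\cup B_0\omega$. This is the free product
$H*\langle\omega\rangle$. A free product of an infinite group with $\ZZ$ is
C$^*$-simple \cite{PS}. As $G$ is a directed union of such finitely generated
subgroups, it is C$^*$-simple.

Write $B=A_n\times B_n$, where $A_n$ consists of the elements supported on the
first $n$ coordinates and $B_n$ of those vanishing there. Then $G$ is the
ascending union of the subgroups
\[
G_n=F_n\rtimes B=(F_n\rtimes A_n)\times B_n ,
\]
and $B_n$ is central in $G_n$.

Put $R=\CC[t]$, and suppose that $M$ is a faithful simple $RG$-module. Since
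$R$ is central, $M$ is a vector space over $\CC(t)$ on which $G$ acts
linearly. Fix $0\neq v\in M$. Then $M$ is the union of the subspaces
$M_n=vRG_n$. Hence there is an $n$ such that $v(t-\lambda)^{-1}\in M_n$ for
uncountably many $\lambda\in\CC$.

Let $\mathfrak m$ be a maximal ideal of the commutative algebra $\CC B_n$
containing the annihilator of $v$ in $\CC B_n$. Each element of $B_n$ is
congruent to $\pm1$ modulo $\mathfrak m$. Therefore $M_n/M_n\mathfrak m$ is a
cyclic module over $R[F_n\rtimes A_n]$, and it has countable dimension over
$\CC$. It follows that $v\varphi\in M_n\mathfrak m$ for some non-trivial linear
combination $\varphi$ of the elements $(t-\lambda)^{-1}$. Note that
$\varphi\neq0$ in $\CC(t)$.

Since $B_n$ is locally finite, every finitely generated ideal of $\CC B_n$ is
generated by an idempotent. Thus $v\varphi\in M_ne$ for an idempotent
$e\in\mathfrak m$. Then $v(1-e)\varphi=0$, and so $v(1-e)=0$. This gives
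$1-e\in\mathfrak m$, which is impossible. Hence $RG$ is not primitive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C. R. Abbott and F. Dahmani, Property $P_{naive}$ for
acylindrically hyperbolic groups, Math. Z. 291 (2019), 555--568.

\bibitem{AN} J. Alexander and T. Nishinaka, Non-noetherian groups and
primitivity of their group algebras, J. Algebra 473 (2017), 221--246.

\bibitem{Ba} L. Bartholdi, Amenability of groups is characterized by Myhill's
theorem, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019),
3191--3197.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa,
C$^*$-simplicity and the unique trace property for discrete groups, Publ.
Math. Inst. Hautes \'Etudes Sci. 126 (2017), 35--71. Numbering as in
arXiv:1410.2518.

\bibitem{Con} I. G. Connell, On the group ring, Canad. J. Math. 15 (1963),
650--685.

\bibitem{EMO} T. S. Erickson, W. S. Martindale III and J. M. Osborn, Prime
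nonassociative algebras, Pacific J. Math. 60 (1975), 49--63.

\bibitem{Fl1} F. I. Flores, Extremely proximal actions and primitivity of
group rings, arXiv:2607.28316 (2026).

\bibitem{Fl2} F. I. Flores, PHP decompositions and primitivity of group rings,
arXiv:2609.14814 (2026).

\bibitem{For} E. Formanek, Group rings of free products are primitive,
J. Algebra 26 (1973), 508--511.

\bibitem{For74} E. Formanek, Maximal quotient rings of group rings, Pacific J.
Math. 53 (1974), 109--116.

\bibitem{HL} D. Handelman and J. Lawrence, Strongly prime rings, Trans. Amer.
Math. Soc. 211 (1975), 209--223.

\bibitem{KK} M. Kalantar and M. Kennedy, Boundaries of reduced C$^*$-algebras
of discrete groups, J. Reine Angew. Math. 727 (2017), 247--267.

\bibitem{Law} J. Lawrence, The coefficient ring of a primitive group ring,
Canad. J. Math. 27 (1975), 489--494.

\bibitem{Ni11} T. Nishinaka, Group rings of countable non-abelian locally free
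groups are primitive, Internat. J. Algebra Comput. 21 (2011), 409--431;
arXiv:1010.4898.

\bibitem{Ni18} T. Nishinaka, Uncountable locally free groups and their group
rings, J. Group Theory 21 (2018), 101--105.

\bibitem{PS} W. L. Paschke and N. Salinas, C$^*$-algebras associated with free
products of groups, Pacific J. Math. 82 (1979), 211--221.

\bibitem{Pa} D. S. Passman, The Algebraic Structure of Group Rings,
Wiley-Interscience, New York, 1977.

\bibitem{Po} R. T. Powers, Simplicity of the C$^*$-algebra associated with the
free group on two generators, Duke Math. J. 42 (1975), 151--156.

\bibitem{So} B. B. Solie, Primitivity of group rings of non-elementary
torsion-free hyperbolic groups, J. Algebra 493 (2018), 438--443.

\end{thebibliography}

\end{document}
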